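# Lifting points in a tropical variety over an imperfect coefficient field

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic $p$, points of a tropical variety are lifted to Hahn series. If the coefficient field $K$ is imperfect, a point may have Hahn lifts but no algebraic one, so the usual reduction to dimension zero is impossible. We prove that additive equations are the only obstruction. For $K$ large, saturated and of finite degree of imperfection, we characterise the truncation closed subfields of $K((t^{\mathbb R}))$ containing $K(t^{\mathbb Q})$ in which every system solvable in Hahn series is already solvable. There is no restriction on $p$ or on the dimension. As a consequence, every Hahn lift of a rational tropical point can be replaced by one with rational exponents and locally bounded $p$-adic digit sums.

## 1. Introduction

The fundamental theorem of tropical geometry says that a rational point of $\operatorname{Trop}(J)$ is, up to sign, the valuation of a zero of $J$. Jensen, Markwig and Markwig [JMM] prove this constructively over an algebraically closed coefficient field $K$ of characteristic zero. They cut $V(J)$ down to dimension zero and then run a Newton–Puiseux recursion. Payne [Pay] treats general algebraically closed valued fields.

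In characteristic $p$ the exponents found by the recursion can accumulate, and Puiseux series must be replaced by Hahn series. For perfect $K$ the first half of the method survives: by Kuhlmann's theory of tame fields [Ku3], a system with a Hahn solution has an algebraic one. Kedlaya [Ked] bounds the supports of algebraic series.

For imperfect $K$ the first half fails too. Kuhlmann [Ku1] discovered that additive equations in several variables can have only transcendental solutions in an immediate extension (compare Example 2.4). He proposed additive polynomials as the key to such fields [Ku2]; see also [DK] and [Ku4, Open problem 13]. Inseparable local uniformization [Tem] gives solutions after a purely inseparable extension of $K$ [KK]. Resolution of singularities is available in low dimension or in large characteristic (for the latter see [PS]).

Our aim is to show that, for Hahn series, nothing beyond additive equations is needed (Theorem 2.2). The proof goes backwards through the transfinite expansion of a solution and carries along a torsor under a unipotent group. At each stage, either the torsor descends to an earlier stage or a small movement of the solution makes the group smaller.

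We do not reach the corresponding statement for arbitrary valued fields. In particular, hypothesis (R4) of [ADF] and Hilbert's tenth problem over $\mathbb F_q((t))$ [DS] are not settled here. We use truncation essentially, and we let the coefficient field be saturated.

Section 2 states the theorem. Section 3 proves a lifting lemma, and Section 4 reduces the theorem to it. Sections 5 and 6 supply facts on norms, unipotent groups and torsors over discs. They use none of the results of Sections 3 and 4.

## 2. Notation and the Main Theorem

**Definition 2.1.** Throughout, $K$ is an $\aleph_1$-saturated field of characteristic $p>0$ with $[K:K^p]<\infty$. We assume that $K$ is *large*, that is, existentially closed in $K((z))$. Every field of finite degree of imperfection has a separable extension of this kind. If the field is large, for instance $\mathbb F_q((\tau))$, the extension can be taken elementary.

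Fix a basis $c_1=1,\dots,c_e$ of $K$ over $K^p$. In a geometrically reduced $K$-algebra, an expression $x=\sum c_ix_i^p$ determines the elements $\lambda_i(x):=x_i$.

For a $K$-algebra $\Lambda$, let $\Lambda((t^{\mathbb R}))$ be the ring of series with well-ordered support in $\mathbb R$, with norm $|x|=\exp(-\operatorname{val}x)$. Put $L=K((t^{\mathbb R}))$. The *truncation* $x_{<\gamma}$ consists of the terms of $x$ with exponent below $\gamma$. A *$p$-polynomial* is a $K$-linear combination of monomials $z_i^{p^j}$. It is *separable* if it has a linear term.

**Theorem 2.2.** *Let $k\subseteq L$ be a subfield which contains $K(t^{\mathbb Q})$ and is closed under truncation. The following are equivalent.*

(a) *Every finite system of polynomial equations $g=0$ and inequalities $|f|<1$ over $k$ which has a solution in $L$ has one in $k$.*

(b) *The field $k$ is henselian with divisible value group, $k=Kk^p$, and $k\cap P(L^m)=P(k^m)$ for every separable $p$-polynomial $P\in K[z_1,\dots,z_m]$.*

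Condition (a) makes $k$ algebraically closed in $L$, and (b) follows at once. The converse is proved in Section 4.

Let $\mathbb K\subseteq L$ consist of the series with the following property: for every $N$ there are $a,c\geq1$ such that all exponents below $N$ have the form
$$(n-p^{-n_1}-\dots-p^{-n_j})/a,\qquad n\in\mathbb Z,\quad n_i\in\mathbb N,\quad j\le c .$$
These are the supports that occur in [Ked]. They have order type at most $\omega^\omega$. All Puiseux series lie in $\mathbb K$.

**Corollary 2.3.** *Let $J\subseteq\mathbb K[X_1,\dots,X_n]$ be an ideal and $\omega\in\mathbb Q^n$. If $J$ has a zero $x\in L^n$ with $-\operatorname{val}(x)=\omega$, then it has a zero $x'\in\mathbb K^n$ with the same leading terms. If $\gamma\in\mathbb Q$ and the terms of $x$ of exponent at most $\gamma$ form a point of $\mathbb K^n$, then $x'$ can be chosen with these same terms.*

*Proof.* The set $\mathbb K$ is a closed subring of $L$, stable under truncation and the $\lambda_i$. By the geometric series it is a complete field with value group $\mathbb Q$.

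Let $P(z)=x\in\mathbb K$ with $P$ separable and $z\in L^m$. This equation splits according to the orbits of $p^{\mathbb Z}$ on the exponents. Its positive part is solvable in $\mathbb K$ by Hensel's lemma, and its constant part is solvable in $K$. In the negative part of $z$ we may discard all exponents outside $p^{\mathbb Z}\operatorname{supp}(x_{<0})$. For a fixed $a$, each remaining exponent is $-1/a$ times a sum of boundedly many integral powers of $p$. So (b) holds for $\mathbb K$. Prescribing initial terms amounts to inequalities as in (a). ∎

**Example 2.4.** Let $p=2$ and $K=K^2\oplus\tau K^2$. Given $b_0\in K$, write $b_n=b_{n+1}^2+\tau d_{n+1}^2$. The equation
$$z_1^2+z_1+\tau z_2^2=b_0/t$$
has the solution $z_1=\sum_{n\ge1}b_nt^{-1/2^n}$, $z_2=\sum_{n\ge1}d_nt^{-1/2^n}$. By saturation we can choose the $b_n$ algebraically independent over $\mathbb F_2$. Then no solution in $L$ is algebraic over the Puiseux series (Remark 4.3).

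From now on $k$ satisfies (b).

**Definition 2.5.** Seminorms are non-archimedean and submultiplicative, with $|1|=1$, and are multiplicative in the scalars. The field $K$ is trivially valued. Tuples carry the maximum norm. A seminormed $K$-algebra $R$ is *good* if
$$\Big|\sum c_ix_i^p\Big|=\max|x_i|^p\quad\text{for all }x_i\in R .$$
Its unit ball is $R^\circ$. Its reduction $\tilde R=R^\circ/\{|x|<1\}$ is geometrically reduced.

If $R$ is good, so are $R\otimes_K\Lambda$ for geometrically reduced $\Lambda$ and the ring $R\langle\delta\rangle_\rho$ of series converging for $|\delta|\le\rho$, both with Gauss norms. For a smooth affine $K$-scheme $A$, let $L\langle A\rangle$ be the completion of $L\otimes K[A]$. Let $E_\rho$ be the completion of $L(\delta^{1/p^\infty})$ for the Gauss norm with $|\delta|=\rho$.

A closed subfield $F\subseteq L$ is *admissible* if it contains $k$ and $t^{\mathbb R}$, is closed under truncation, and satisfies $F=KF^p$.

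**Definition 2.6.** A smooth unipotent $K$-group, possibly disconnected, is *wound* if it contains no copy of $\mathbb G_a$. Every smooth unipotent group $H$ has a largest split subgroup $H_s$, which is normal with wound quotient [CGP, B.3.4]. A *proper subquotient* of $G$ is a group $G_1/G_2$ with subgroup schemes $1\ne G_2\trianglelefteq G_1\subseteq G$.

Embed a wound group $G$ in a group $U$ of unitriangular matrices. Then $W=U/G$ is an affine space (Lemma 5.3), and we take the trivial coset as its origin. Since $U$-torsors over affine schemes are trivial, every $G$-torsor over a $K$-algebra $R$ is the fibre $T_w$ of $U\to W$ over some $w\in W(R)$. Isomorphisms $T_w\to T_{w'}$ are left multiplications by elements of $U(R)$. A torsor is *bounded* over a good algebra $R$ if it comes from $R^\circ$.

Let $T$ be a torsor over the ring of bounded series in $L[[\delta]]$. We say that $T$ is *trivial along the curve* if it is trivial over $L\langle\delta\rangle_\rho$ for every $\rho<1$. It is *unobstructed* if, for every $\rho<1$, it is bounded over some good $E_\rho$-algebra.

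**Definition 2.7.** Let $A\subseteq\mathbb G_a^m$ be a smooth subgroup and $D\geq1$. Let $U_D$ be the split unipotent group of morphisms $h:A\to U$ whose $(i,j)$-entry has degree at most $D(j-i)$. The group $\mathbb U=A\ltimes U_D$ acts on $A\times U$ by
$$(v,h)(\xi,u)=(v+\xi,\,h(\xi)u),$$
and likewise on morphisms $A\to W$. For $w_1:A\to W$, let $\mathcal U(w_1)$ be the largest smooth subgroup of the stabiliser of $w_1$. It contains all points of the stabiliser with values in geometrically reduced algebras [CGP, C.4.1]. It acts on $T_{w_1}\subseteq A\times U$ and commutes with $G$.

A *lever* is a nontrivial torsor $T_{w_1}$ over $A=\mathbb G_a$, with a $K$-point above $0$, such that $\mathcal U(w_1)_s\to\mathbb G_a$ is surjective for large $D$.

**Definition 2.8.** A *problem* over $F\subseteq L$ consists of a wound group $G$, a tuple $a\in F^N$ and a finite set $\Sigma\subset k[X_1,\dots,X_N]$ such that
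$$|f(a)|<1\ \ (f\in\Sigma),\qquad T_{w(a)}(L)\ne\emptyset .$$
Here $w(a)\in W$ is formed by the first $\dim W$ coordinates of $a$. The problem is *solvable* if there is $a'\in k^N$ with $|f(a')|<1$ for $f\in\Sigma$ and $T_{w(a')}(k)\neq\emptyset$.

By Hensel's lemma, the last condition holds as soon as $|u^{-1}w(a')|<1$ for some $u\in U(k)$. For the same reason the conditions on $a$ are open. Solvability does not depend on $a$, so we may always move $a$ into a dense subring of $F$.

## 3. The Lifting Lemma

An *ultrapower* $E$ of $k$ means a metric ultrapower along a countably incomplete ultrafilter: bounded families modulo null families. It is a complete good field. Finitely many strict inequalities over $k$ which can be satisfied in $E$ can be satisfied in $k$.

**Lemma 3.1.** *Let $F$ be admissible, and suppose that all problems over $F$ with group $H$ are solvable. Let $H'$ be an $H$-torsor over $F$ with an $L$-point. Then there is an isometric $k$-embedding of $F$ in an ultrapower $E$ with $H'(E)\neq\emptyset$.*

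*Proof.* Consider all problems whose tuple begins with the point defining $H'$. They form a directed set as the tuple and $\Sigma$ grow. Choose a solution of each and pass to an ultrafilter refining the order. Whenever $f$ is a polynomial over $k$, $c\in k$ and $|f(a)|<|c|$, the same inequality eventually holds for the solutions. We thus get a contractive $k$-homomorphism $F\to E$, which is isometric because $F$ is a field. The chosen points of the torsors are bounded by Lemma 5.4, so they define a point of $H'(E)$. ∎

For admissible $F$ put $\mathcal R=L\otimes_FL$, which is good by Lemma 5.1. We write $x$ for $x\otimes1$ and $\sigma x$ for $1\otimes x$.

**Theorem 3.2 (Lifting Lemma).** *Let $G,\Sigma$ belong to a problem and let $F$ be admissible. Let $A\subseteq\mathbb G_a^m$ be smooth, and let $y\in L^m$ be such that $Y=y+A$ is defined over $F$ and $v=\sigma y-y\in A(\mathcal R^\circ)$. Let $a:Y\to\mathbb A^N$ be an $F$-morphism with the following properties:*

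- *each $f(a(y+\cdot))\in L\otimes K[A]$, $f\in\Sigma$, has norm less than $1$;*
- *over $L\langle A\rangle$, the torsor $T_{w(a(y+\cdot))}$ comes from a torsor $S=T_{w_1}$ over $A$ having a $K$-point $e$ above $0$.*

*Then the problem is solvable in each of these cases:*

(i) *the map $K[A]\to\tilde{\mathcal R}$ defined by $v$ is injective, and all problems over $F$ are solvable;*

(ii) *$S$ is a lever, and all problems over $F$ whose group is a proper subquotient of $G$ are solvable.*

*Proof.* **Step 1: a cocycle.** A *frame* is a map $A\times U\to Y\times U$ of the form $(\xi,u)\mapsto(y'+\xi,b(\xi)u)$ with $y'\in Y$ and $b\in U_D$. Frames form a right $\mathbb U$-torsor over $F$. For a frame $\mathfrak f=(y',b)$ put
$$w_{\mathfrak f}(\xi)=b(\xi)^{-1}w(a(y'+\xi)).$$
Approximating the given isomorphism by a polynomial, we obtain for large $D$ an $L$-frame $\mathfrak f=(y,b)$ with $|w_{\mathfrak f}-w_1|<1$.

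The cocycle $c=\mathfrak f^{-1}\sigma\mathfrak f=(v,h)$ carries $\sigma w_{\mathfrak f}$ to $w_{\mathfrak f}$. Lemma 5.4, applied in $\mathcal R\otimes K[A]$, gives $c\in\mathbb U(\mathcal R^\circ)$. The reduction of $c$ fixes $w_1$, so it lies in $\mathcal U=\mathcal U(w_1)$. In both cases, therefore, $\mathcal U\to A$ is surjective.

**Step 2: moving the cocycle into $\mathcal U$.** By Lemma 5.3 there are smooth groups $\mathbb U=H_0\supset H_1\supset\dots\supset H_r=\mathcal U$, each normal in the preceding one with quotient $\mathbb G_a$.

Suppose that $c\in H_i(\mathcal R^\circ)$. Its image in $\mathbb G_a$ is an additive cocycle of norm less than $1$. By descent it equals $\sigma\alpha-\alpha$ for some $\alpha\in L$, and by Lemma 5.1(b) we may take $|\alpha|<1$. Since $H_i\to\mathbb G_a$ is smooth, $-\alpha$ lifts to some $n\in H_i(L^\circ)$ with reduction $1$. The cocycle of $\mathfrak fn$ lies in $H_{i+1}$ and has the same reduction as $c$.

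After these changes $c\in\mathcal U(\mathcal R^\circ)$, we still have $|w_{\mathfrak f}-w_1|<1$, and $y$ has moved by less than $1$. Now $\mathfrak f\,\mathcal U$ descends to a $\mathcal U$-torsor over $F$. For a $\mathcal U$-variety $Z$, write $Z'$ for its twist by this torsor. The frame identifies $Z'_L$ with $Z_L$, and $S'$ is an $F$-subvariety of $Y\times U$.

**Step 3: a tower.** We construct $\mathcal U$-equivariant maps of affine varieties
$$S\longleftarrow O_0\longrightarrow O_1\longrightarrow\dots\longrightarrow O_l=H.$$
Each arrow to the right will be a $\mathbb G_a$-torsor whose $\mathbb G_a$-action commutes with $\mathcal U$. The last term $H$ will be a wound group whose right translations commute with $\mathcal U$.

In case (i), take $O_0=\mathcal U$ with the orbit map of $e$, put $H=\mathcal U/\mathcal U_s$, and use Lemma 5.3.

In case (ii), take $O_0=\mathcal Ue$. Lemma 5.3 gives a tower from $O_0$ to the smooth variety $Q=\mathcal U_s\backslash O_0$. The subgroup scheme $G_1=\{g\in G: eg\in O_0\}$ acts on $O_0$ and on $Q$. It is transitive on $Q$, because $\mathcal U_s\to\mathbb G_a$ is faithfully flat. Let $G_2$ be the stabiliser of the class of $e$. As $\mathcal U$ is transitive on $Q$ and commutes with $G_1$, the group $G_2$ acts trivially. Hence $G_2$ is normal and $Q\cong G_1/G_2$.

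The map $\mathcal U_se\to\mathbb A^1$ is a $G_2$-torsor. If $G_2$ were trivial, $S$ would have a section. So $G_2\neq1$. Continue the tower from $Q$ to $H=Q/Q_s$, which is a proper subquotient of $G$.

In either case $H'$ is an $H$-torsor over $F$ with an $L$-point. Lemma 3.1 gives an ultrapower $E\supseteq F$ and a point $x_l\in H'(E)$.

**Step 4: climbing the tower.** Put $R=L\otimes_FE$, which is good, and regard $O_i'(E)$ as a subset of $O_i(R)$. Since $H$ is wound, $|x_l|\le1$.

Suppose that $x_i\in O_i'(E)$ has been chosen. Write $O_{i-1}=O_i\times\mathbb A^1$, with action $g(x,\alpha)=(gx,\alpha+\theta(g,x))$. The fibre of $O'_{i-1}$ over $x_i$ is a $\mathbb G_a$-torsor over $E$, so it has an $E$-point $(x_i,\alpha)$, where $\alpha\in R$. Its rationality means
$$\alpha=\sigma\alpha+\theta(c,\sigma x_i)\quad\text{in }R\otimes_ER .$$
By Lemma 5.1(b), $\operatorname{dist}(\alpha,E)\le\max(1,|x_i|)^C$ for a constant $C$ depending only on the tower. We are free to change $\alpha$ by an element of $E$.

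It follows that for every $\varepsilon>0$ some $(\xi,u)\in S(R)$ of norm at most $e^\varepsilon$ corresponds to an $E$-point $(y',u')$ of $Y\times U$. We have $u^{-1}w_1(\xi)=0$, so
$$u'^{-1}w(a(y'))=u^{-1}w_{\mathfrak f}(\xi)$$
has norm less than $1$ for small $\varepsilon$. Also $|y'-y|\le e^\varepsilon$, so $|f(a(y'))|<1$ for $f\in\Sigma$. These strict inequalities in $a(y')$ and $u'$ hold in $E$. They can therefore be satisfied in $k$. ∎

**Corollary 3.3.** *Consider a problem over an admissible field $F$, and suppose that all problems over $F$ for proper subquotients of its group are solvable. Let $a(\delta)\in F[[\delta]]^N$ be bounded, with $f(a(\delta))$ of supremum norm less than $1$ for $f\in\Sigma$. Suppose that $T=T_{w(a(\delta))}$ is unobstructed and has an $L$-point at $\delta=0$. Then the problem is solvable or $T$ is trivial along the curve.*

*Proof.* If $T$ is not trivial along the curve, Proposition 6.4 gives $\delta_1,\eta\in t^{\mathbb R}$ such that $T$ comes from a lever on the disc $\delta=\delta_1+\eta z$, $|z|\le1$. Replace $a(\delta_1+\eta z)$ by a close polynomial over $F$. By Lemma 5.4 this does not change the torsor. Apply Theorem 3.2(ii) with $y=0$. ∎

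## 4. Reduction to the Lifting Lemma

We reach $L$ from $k$ by adjoining first the monomials, and then, repeatedly, series whose proper truncations are already present. A subring of $L$ generated by a truncation closed set is truncation closed ([MR], [vdD]). Hence the closure $F_0$ of $k[t^{\mathbb R}]$ is admissible.

**Proposition 4.1.** *All problems over $F_0$ are solvable.*

*Proof.* By Lemma 5.5 we may assume this for the proper subquotients of $G$. Let $\Gamma$ be the value group of $k$. We may assume that $a$ has entries in $k[y_1^{\pm1},\dots,y_r^{\pm1}]$, where $y_j=t^{\gamma_j}$ and the $\gamma_j$ are $\mathbb Q$-linearly independent modulo $\Gamma$. Let $F_1$ be the closure of this ring. It is a field. Put $T=T_{w(a)}$.

Consider the curve which replaces one $y_j$ by $y_j(1+\delta)$. It comes from an isometric $k$-embedding $F_0\to E_\rho$ of the form $t^\gamma\mapsto t^\gamma(1+\delta)^{\ell(\gamma)}$, with $\ell:\mathbb R/\Gamma\to\mathbb Q$ linear. So $T$ has a point over the good algebra $E_\rho\otimes_{F_0}L$, and is unobstructed. By Corollary 3.3 we may assume that $T$ is trivial along these $r$ curves.

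We claim that for $g\in T(L)$ there is $g'\in T(F_1)$ such that $g^{-1}g'$ has reduction $1$. Let $C=\{P=0\}$ be the first term of the central series in Lemma 5.3. By induction the claim holds for $T/C$. The fibre of $T$ over the resulting point is given by $P(z)=x$ with $x\in F_1$. By Hensel's lemma it has an $L$-point congruent to $g$. It suffices to show $x\in P(F_1^m)$, since a solution can then be adjusted by an element of $C(K)$.

Dropping terms of norm less than $1$, write $x=\sum x_\mu y^\mu$ with $x_\mu\in k$. Let $\sum\alpha_iz_i^{q_i}$ be the principal part of $P$, and $q=\max q_i$. For $\mu\ne0$ put
$$K_\mu=\sum_{q_i\mid\mu}\alpha_iK^{q_i},$$
and choose a $K^q$-linear complement $K'_\mu$ in $K$. Since $k=Kk^q$, the $K_\mu$-part of $x_\mu$ is removed by subtracting $P$ evaluated at monomials $b_iy^{\mu/q_i}$ with $b_i\in k$. This otherwise affects only the terms $y^{\mu/p^j}$ with $j\geq1$. After finitely many steps, each $x_\mu$ with $\mu\neq0$ has all its coefficients in $K'_\mu$.

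Suppose that $|x-x_0|>1$. Let $x_\mu y^\mu$ be its largest term, with leading coefficient $\beta\in K'_\mu$. Choose $j$ such that $\mu_j$ has least $p$-adic valuation. Apply Lemmas 6.1 and 6.2 to the change in $x$ along the $j$-th curve. This change has leading form $\beta((1+\delta)^{\mu_j}-1)$, so $\beta\in K_\mu$, a contradiction.

Thus $|x-x_0|<1$, as the value $1$ cannot occur. Hence $x_0\in k\cap P(L^m)=P(k^m)$, which proves the claim.

We now have $u\in U(k[y^{\pm1}])$ with $|u^{-1}w(a)|<1$. Replacing the $\gamma_j$ by nearby rational numbers preserves this inequality and those in $\Sigma$. ∎

Next let $F$ be admissible. Let $M$ be the set of series $x$ with negative support such that $x_{<\gamma}\in F$ for all $\gamma<0$. It is a $K$-space stable under the Frobenius map $\varphi$ and the $\lambda_i$. The closure $F'$ of $F[M]$ is admissible.

If $F\ne L$, then $F'\ne F$. Indeed, among the initial segments of an element of $L\setminus F$, take the shortest one outside $F$. Its support is bounded and has no largest element, so multiplication by a monomial puts it in $M$.

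**Lemma 4.2.** *Let $y\in M^m$. Let $A\subseteq\mathbb G_a^m$ be defined by the $p$-polynomials $Q$ with $Q(y)\in F$. Then $A$ is smooth, $Y=y+A$ is defined over $F$, and $v=\sigma y-y\in A(\mathcal R^\circ)$ gives an injection $K[A]\to\tilde{\mathcal R}$. For $h\in F[Y]$, the Gauss norm of $h(y+\cdot)$ is $|h(y)|$.*

*Proof.* Every $x\in M$ has distance at most $1$ from $F$. If $|x-f|<1$ with $f\in F$, then $x=f_{<0}\in F$. By Lemma 5.1(b), $|v|\le1$, and $|Q(v)|<1$ holds exactly when $Q(y)\in F$.

Let $Z$ be the schematic closure of the reduction of $v$. It is geometrically reduced. The identity $v_{12}+v_{23}=v_{13}$ in $\mathcal R\otimes_L\mathcal R$ and Lemma 5.1(c) show that $Z+Z\subseteq Z$. So $Z$ is a smooth subgroup, and is defined by $p$-polynomials. Hence $Z=A$.

Consequently $L\otimes K[A]\to\mathcal R$ is isometric. It sends $h(y+\cdot)$ to $\sigma(h(y))$. ∎

**Remark 4.3.** The lemma does not use $k\subseteq F$. In Example 2.4, apply it with $y=z_1$ and with $F$ the closure of $K(t^{\mathbb R})$, the field studied in [Mar]. A relation $Q(z_1)\in F$ would be a recurrence bounding the transcendence degree of the $b_n$. So $A=\mathbb G_a$. Any other solution differs from the given one by an element of norm at most $1$ (Lemma 5.4). For its first coordinate $z_1'$, the reduction of $\sigma z_1'-z_1'$ is therefore transcendental over $K$. Thus $z_1'$ is not algebraic over $F$.

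We use the anti-equivalence $A\mapsto\operatorname{Hom}(A,\mathbb G_a)$ between subgroups of vector groups and finitely generated modules over the twisted polynomial ring $K[\varphi]$ [DG, IV, §3.6]. The dimension of the group is the rank of the module. The group is smooth exactly when $(x_i)\mapsto\sum c_i\varphi x_i$ is injective. If this map is bijective on a module, we call it a *$\lambda$-module*. Quotients of $\lambda$-modules by $\lambda$-submodules are $\lambda$-modules.

**Lemma 4.4.** *Let $K_0\subseteq K$ be a subfield with basis $(c_i)$ over $K_0^p$. Let $N$ be a $\lambda$-module over $K_0[\varphi]$, generated under the $\lambda_i$ by a finitely generated submodule $N_0$ of positive rank. Then there is a $K_0[\varphi]$-linear map $\psi$ from $N$ to the additive series in $K[[\delta]][\delta^{1/p^\infty}]$ such that $\psi(N_0)\subseteq K[[\delta]]$ and some element of $\psi(N_0)$ has a nonzero linear term.*

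*Proof.* Let $N_{j+1}$ be generated by the $\lambda_i(N_j)$, and let $A_j$ be the smooth group corresponding to $N_j$. Its formal completion is a power of $\hat{\mathbb G}_a$, via an étale coordinate projection. The map $A_j\to A_0$ is surjective and $\dim A_0>0$. So some homomorphism $\hat{\mathbb G}_a\to\hat A_j$ is nonzero in $\hat A_0$.

After substituting a $p$-power root for $\delta$, this gives a map with the required properties on $N_j$. Such a map commutes with the $\lambda_i$, so it sends $N_l$ into $K[[\delta^{1/p^l}]]$ for $l\le j$. The conditions on the coefficients of $\psi$ are thus countably many and finitely satisfiable. Saturation gives $\psi$. ∎

**Proposition 4.5.** *If all problems over $F$ are solvable, so are all problems over $F'$.*

*Proof.* By Lemma 5.5 we may assume the assertion for the proper subquotients of $G$. We may write the tuple as $a(y)$, where $y\in M^m$ and $a$ is a polynomial map over $F$. Take $A,Y,v$ from Lemma 4.2, and let $T=T_{w\circ a}$, a torsor over $Y$. By that lemma the inequalities in $\Sigma$ hold for the Gauss norm on $y+A$. Suppose that the problem is not solvable.

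*Claim.* For $0\le r\le\dim A$ there are $\xi_0\in A(K)$ and a homomorphism $\Phi:\hat{\mathbb G}_a^r\to\hat A$ with injective differential, such that $T$ has a point over $K[[z_1,\dots,z_r]]((t^{\mathbb R}))$ above $y+\xi_0+\Phi(z)$.

For $r=0$ this is given. Assume it for some $r<\dim A$. We shall find $\xi_1\in A(K)$ and a homomorphism $\Psi:\hat{\mathbb G}_a\to\hat A$ with three properties:

- the tangent of $\Psi$ is not in the tangent space of $\Phi$;
- $T$ has an $L$-point above $y+\xi_1$;
- $T$ is unobstructed on every curve
$$y+\xi_1+\Phi(\delta^{n_1},\dots,\delta^{n_r})+\Psi(\delta^{n_0}),\qquad n_i\geq1.\tag{1}$$

Corollary 3.3 then makes $T$ trivial along all these curves, and Proposition 6.3(I) proves the claim for $\Phi+\Psi$.

Let $B\subseteq A$ be the Zariski closure of $\Phi$. It is a smooth connected subgroup of dimension at least $r$.

*Case 1: $\dim B=r$.* Here $\Phi$ identifies $\hat{\mathbb G}_a^r$ with $\hat B$. By Proposition 6.3(II), the restriction of $T$ to $y+\xi_0+B$ comes from $B$ over $L\langle B\rangle$. By approximation it is bounded over $L\otimes K[B]$.

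The module $N_0=\operatorname{Hom}(A/B,\mathbb G_a)$ has positive rank and embeds in the $\lambda$-module $M/(M\cap F)$. Apply Lemma 4.4 to the $\lambda$-submodule $N$ which it generates. The resulting $\psi$ defines a formal curve in $A/B$ with nonzero tangent. Since $A\to A/B$ is smooth, this lifts to a homomorphism $\Psi$. Put $\xi_1=\xi_0$.

Let $M'\subseteq M$ be the preimage of $N$, and let $F''$ be the closure of $F[M']$. By Lemma 4.2, the assignment $x\mapsto x+\psi(x)(\delta^{n_0})$ for $x\in M'$ extends to a contractive, hence isometric, $F$-embedding $F''\to E_\rho$. Put $R=E_\rho\otimes_{F''}L$, which is good, and let $\sigma:L\to R$ be the second factor.

The point (1) and the point $\sigma y+\xi_0$ have the same image in $Y/B$. So (1) equals $\sigma y+\xi_0+b$ with $b\in B(R^\circ)$. The contractive map $L\otimes K[B]\to R$ given by $\sigma$ and $b$ now shows that $T$ is bounded over $R$ at (1).

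*Case 2: $\dim B>r$.* After reparametrising, $r$ of the coordinates of $\Phi$ are $z_1,\dots,z_r$. Well-ordered subsets of $\mathbb R$ are countable. So some countable elementary subfield $K_0\subseteq K$ contains the $c_i$ and all coefficients of the data, including the point in the claim. Put $L_0=K_0((t^{\mathbb R}))$.

Let $N$ be the $\lambda$-module generated by the coordinates of $\Phi$ in $K_0[[z]][z^{1/p^\infty}]$. It consists of additive series. It contains the $\lambda$-module $N'$ of rank $r$ generated by the $z_i$. Since $\dim B>r$, Lemma 4.4 applies to $N/N'$ and the coordinates of $\Phi$. Applying the resulting $\psi$ to these coordinates defines $\Psi$. Its tangent is nonzero but vanishes in the $r$ chosen coordinates, so it is not tangent to $\Phi$.

The field $K_0$ is large, hence existentially closed in the fraction field of $K_0[[z]][z^{1/p^\infty}]$. By saturation, the countable subfield generated by $N$ and the coefficients of our point has a $K_0$-embedding $\iota$ in $K$. Put $\xi_1=\xi_0+\iota(\Phi(z))$. Applying $\iota$ to coefficients gives an $L$-point of $T$ above $y+\xi_1$.

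The Zariski closure of a formal subgroup is a subgroup, so all algebraic relations among elements of $N$ are generated by additive ones. Therefore
$$\iota(x)\longmapsto\iota(x)+x(\delta^{n_1},\dots,\delta^{n_r})+\psi(x)(\delta^{n_0})\qquad(x\in N)$$
defines an $L_0$-homomorphism $L_0\otimes K_0[\iota N]\to E_\rho$. It preserves leading terms, so it is isometric. It extends to the closure $F''\subseteq L$ of the fraction field, and $F''=K_0F''^p$. It sends $y+\xi_1$ to (1). Thus $T$ has a point above (1) over $E_\rho\otimes_{F''}L$, which is good by Lemma 5.1 with $K_0$ in place of $K$. This proves the claim.

Now take $r=\dim A$ and replace $y$ by $y+\xi_0$, which does not change $v$. Applying $\sigma$, we see that $T$ is trivial over $\mathcal R\langle\delta\rangle_\rho$ on all curves $y+v+\Phi(\delta^{n_1},\dots,\delta^{n_r})$. By Proposition 6.3(II), over $L\langle A\rangle$ the torsor comes from a torsor $S$ over $A$. The fibre $S_0$ has an $L$-point. This point is integral by Lemma 5.4, so it reduces to a $K$-point. Theorem 3.2(i) now solves the problem, a contradiction. ∎

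*Proof of Theorem 2.2.* Start from $F_0$, iterate $F\mapsto F'$, and take closures of unions at limit ordinals. This chain reaches $L$. By Propositions 4.1 and 4.5 and the openness noted after Definition 2.8, all problems over $L$ are solvable. For trivial $G$ this proves (a) for systems of strict inequalities.

Let $x\in L^n$ solve a general system, and let $I$ be its ideal over $k$. Since $k=Kk^p$, the extension $L/k$ is separable. So there are $g_1,\dots,g_s\in I$, a maximal minor $\Delta$ of their Jacobian matrix and a polynomial $h$, such that $hI\subseteq(g_1,\dots,g_s)$ and $(\Delta h)(x)\ne0$.

Apply the result on inequalities to $(x,1/(\Delta h)(x))$. It gives bounded points of $k^n$ at which the $g_i$ are arbitrarily small, $\Delta$ and $h$ are bounded away from zero, and the given inequalities hold with a fixed margin. Hensel's lemma moves such a point to a solution in $k^n$. ∎

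## 5. Some Facts on Norms and Unipotent Groups

**Lemma 5.1.** *Let $F$ be a complete valued field and let $R_1,R_2$ be seminormed $F$-algebras. Give $R_1\otimes_FR_2$ the tensor seminorm. Both factors embed isometrically, and the following hold.*

(a) *If $F,R_1,R_2$ are good and $F=KF^p$, then $R_1\otimes_FR_2$ is good.*

(b) *For $x\in R_1$ we have $|1\otimes x-x\otimes1|=\operatorname{dist}(x,F)$ in $R_1\otimes_FR_1$.*

(c) *If $F=L$, then $\tilde R_1\otimes_K\tilde R_2$ injects into the reduction of $R_1\otimes_LR_2$.*

*Proof.* For $\theta<1$, every finite-dimensional subspace of $R_2$ has a $\theta$-orthogonal basis. For any $\theta$-orthogonal family $(e_j)$ one has
$$\Big|\sum x_j\otimes e_j\Big|\ge\theta\max|x_j||e_j|.$$
These standard facts give the isometries and (b). They also give (c), since elements with $K$-independent reductions are orthonormal over $L$.

For (a), let $b_j=\sum_ic_ib_{ij}^p\in F$. Then $|\sum_jb_je_j^p|=\max_i|\sum_jb_{ij}e_j|^p$, so the $e_j^p$ are $\theta^p$-orthogonal. For $f_i=\sum_jx_{ij}\otimes e_j$ it follows that
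$$\Big|\sum_ic_if_i^p\Big|\ge\theta^p\max_{i,j}|x_{ij}|^p|e_j|^p\ge\theta^p\max_i|f_i|^p .$$
Let $\theta$ tend to $1$. ∎

We use the structure theory of Tits, as presented in [CGP, Appendix B]. Every morphism from $\mathbb A^1$ to a wound group is constant, also after separable field extension. Call a group *elementary* if it is wound, commutative and killed by $p$. Such a group is the kernel of a separable $p$-polynomial $P$ on a vector group [CGP, B.1.13]. The coordinates on that vector group can be chosen so that the *principal part*
$$P_{\rm top}=\sum\alpha_iz_i^{q_i},$$
the sum of the highest terms in each variable, has no nontrivial zero over $K$ [CGP, B.1.7]. We always choose such coordinates. For a nontrivial group all $q_i$ exceed $1$. Its torsors over affine schemes are given by equations $P(z)=x$, and its $H^2$ on affine schemes vanishes.

**Lemma 5.2.** (a) *In a good algebra, $|P_{\rm top}(z)|=\max|z_i|^{q_i}$.*

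(b) *Let $\Lambda\subseteq\Lambda'$ be geometrically reduced $K$-algebras with $\Lambda\cap K\Lambda'^p=K\Lambda^p$. If $z\in\Lambda'^m$ and $P_{\rm top}(z)\in\Lambda$, then $z\in\Lambda^m$.*

*Proof.* We allow the $\alpha_i$ to be vectors over $K$ and use induction on $\sum q_i$. If some $q_i=1$, project along $\alpha_i$. The resulting form in the other variables has no nontrivial zero. So the assertions hold for those variables, and then for $z_i$. If all $q_i>1$, apply the $\lambda_j$. This gives a form of degrees $q_i/p$ without nontrivial zero. ∎

If $\Lambda$ is smooth or equal to $K[[z]]$, then $K\Lambda^p$ is the kernel of the differential. The hypothesis in (b) then says that $df=0$ for all $f\in\Lambda\cap K\Lambda'^p$.

**Lemma 5.3.** (a) *A wound group $G$ has a central series with elementary factors such that the quotient of $G$ by each term is wound.*

(b) *A split normal subgroup $N$ of a smooth unipotent group $H$ has a series $(N_i)$ with factors $\mathbb G_a$ centralised by $H$. For every subgroup scheme $H_1\subseteq H$, each of the groups $H_1N_i$ is normal in the next larger one, with quotient $\mathbb G_a$ or $1$.*

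*Proof.* (a) Let $C$ be the largest smooth subgroup of the $p$-torsion of the centre. It is nontrivial if $G$ is. Suppose that $C'/C\cong\mathbb G_a$ for some $C'\subseteq G$. For $g\in G(K^{\rm sep})$, the map $x\mapsto[g,x]$ on $C'$ factors through $C'/C$, so it is constant. Thus $C'$ is central. The same argument applied to $x\mapsto x^p$ shows that $C'$ is killed by $p$, contradicting maximality. So $G/C$ is wound, and we repeat.

(b) Over $K^{\rm sep}$ the group $[H,N]$ is generated by images of affine spaces. Its wound quotient is therefore trivial, so it is split. Iterate, and refine the resulting series. Finally, a nontrivial quotient of $\mathbb G_a$ is isomorphic to $\mathbb G_a$. ∎

**Lemma 5.4.** *For a wound group $G\subseteq U$ there is a constant $C$ such that, for every good $R$, all $u\in U(R)$ and all $w\in W(R)$,*
$$|u|\le\max(1,|w|,|uw|)^C .$$
*If $R$ is complete and $|w'-w|<\max(1,|w|)^{-C}$, then $T_{w'}\cong T_w$.*

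*Proof.* The map $(u,w)\mapsto(uw,w)$ is the projection $(U\times U)/G\to(U\times U)/(G\times G)$, with $G$ embedded diagonally. Insert the subgroups $G\cdot(G_i\times1)$ for the series $(G_i)$ of Lemma 5.3(a). The map becomes a tower of torsors under elementary groups over affine varieties. It is thus given by successive equations $P(z)=x$, where $x$ is a polynomial over $K$ in the earlier variables.

By Lemma 5.2(a), each equation forces $|z|\le\max(1,|x|)$. This gives the bound. For the second assertion, start from the point $u=1$ above $(w,w)$ and solve the perturbed equations in turn by Hensel's lemma. ∎

**Lemma 5.5.** *There is no infinite sequence of wound groups in which each is a proper subquotient of the preceding one.*

*Proof.* In such a sequence the dimension, and then the number of components, would become constant. We would obtain an infinite chain of nontrivial isogenies $G_1\to G_2\to\cdots$ of connected wound groups.

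Let $C_i$ be the largest smooth connected central subgroup of $G_i$ killed by $p$. It is nontrivial and $G_i/C_i$ is wound [CGP, B.3.2]. Eventually $C_i$ maps onto $C_{i+1}$. By induction on the dimension, the isogenies $G_i/C_i\to G_{i+1}/C_{i+1}$ are eventually isomorphisms. So we may assume that the groups are elementary.

Let $G_1=\ker P\subseteq V=\mathbb G_a^m$, and let $N$ be the kernel of $G_1\to G_2$. Then $V/N$ is a vector group, $P=P'\circ\pi$ for $\pi:V\to V/N$, and $\ker P'=G_2$. Choose coordinates on $V/N$ as above, with degrees $q_j'$. For the Gauss norm with $|z_i|=e^{1/q_i}$ we have $|P(z)|=e$. Lemma 5.2(a) gives $|\pi_j(z)|\le e^{1/q'_j}$. By the weighted Bézout inequality,
$$1<\deg\pi\le\prod q_i\Big/\prod q'_j .$$
So the positive integer $\prod q_i$ decreases at each step, which is impossible. ∎

## 6. Torsors over Discs

Throughout, $G$ is wound and $C=\{P=0\}$ is the first term of its central series. Over an affine scheme every $G/C$-torsor lifts to $G$. If $T/C\cong S/C$, then $T$ is the twist $S[x]$ of $S$ by a $C$-torsor $P(z)=x$.

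**Lemma 6.1.** *If $S$ and $S[x]$ are bounded over a good algebra $R$, then $x\in R^\circ+P(R^m)$.*

*Proof.* By Lemma 5.4 for $G/C$, the isomorphism between the quotients by $C$ is defined over $R^\circ$. The $C$-torsor of its liftings is therefore defined over $R^\circ$. ∎

**Lemma 6.2.** *Let $R$ be a good $L$-algebra, $\gamma>0$ and $x\in t^{-\gamma}R^\circ[[\delta]]$. Suppose that $x\in R\langle\delta\rangle_\rho^\circ+P(R\langle\delta\rangle_\rho^m)$ for all $\rho<1$. Then the coefficientwise reduction of $t^\gamma x$ lies in $P_{\rm top}(\tilde R[[\delta]]^m)$.*

*If $R=L$ and this reduction is $\beta(1+\delta)^\mu+\beta'$ with $\beta,\beta'\in K$ and $0\neq\mu\in\mathbb Z$, then $\beta\in\sum_{q_i\mid\mu}\alpha_iK^{q_i}$.*

*Proof.* If $|x-P(b)|_\rho\le1$, then $|b_i|_\rho^{q_i}\le e^\gamma$, so $|x-P_{\rm top}(b)|_\rho\le e^{\gamma/p}$. For the coefficient of $\delta^n$ this gives
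$$\Big|x_n-\sum_{q_i\mid n}\alpha_ib_{i,n/q_i}^{\,q_i}\Big|\le e^{\gamma/p}\rho^{-n}.$$
The right side is less than $e^\gamma$ for $\rho$ near $1$. By Lemma 5.2(a) we can scale and reduce. This proves the first assertion one coefficient at a time. For the second, apply Lemma 5.2(b) to $K[(1+\delta)^{\pm1}]\subseteq K[[\delta]]$ and compare the coefficients of $(1+\delta)^\mu$. ∎

For a tuple $n$ of positive integers, write $\delta^n=(\delta^{n_1},\dots,\delta^{n_d})$.

**Proposition 6.3.** (I) *A $G$-torsor over $K[[z]]((t^{\mathbb R}))$ which is trivial along all curves $z=\delta^n$ is trivial.*

(II) *Let $A\subseteq\mathbb G_a^m$ be smooth and let $\Phi:\hat{\mathbb G}_a^d\to\hat A$ be an isomorphism. Let $R$ be a good $L$-algebra and $v\in A(R^\circ)$. Suppose that $K[A]\to\tilde R[[z]]$, $f\mapsto f(\tilde v+\Phi(z))$, is injective. If a $G$-torsor over $L\langle A\rangle$ is bounded over all $R\langle\delta\rangle_\rho$, $\rho<1$, on all curves $v+\Phi(\delta^n)$, then it comes from $A$.*

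For connected $A$ one can take $R=L$ and $v=0$.

*Proof.* Let $\Lambda$ be $K[[z]]$ or $K[A]$, and put $R=L$ in (I). We show that the torsor comes from $\Lambda$. By induction on the central series it is $S[x]$, with $S$ defined over $\Lambda$. By Lemma 6.1, the hypothesis of Lemma 6.2 holds for $x$ on every curve. This remains true when we subtract values of $P$.

The curves define a map $\Lambda\to\Lambda'=\prod_n\tilde R[[\delta]]$. For any exponent $\alpha$ there is an $n$ such that $n\cdot\beta\ne n\cdot\alpha$ for all $\beta\ne\alpha$, and such that $p\nmid n\cdot\alpha$ unless $p\mid\alpha$. Indeed, take a large multiple of $(p,\dots,p)$ plus a vector with suitable residues which separates the exponents of degree $|\alpha|$. So $\Lambda\to\Lambda'$ is injective, and $df=0$ for $f\in\Lambda\cap K\Lambda'^p$.

Suppose that $x$ has leading term $ft^{-\gamma}$ with $\gamma>0$. Lemmas 6.2 and 5.2(b) give $f=P_{\rm top}(\beta)$ with $\beta\in\Lambda^m$. Subtracting $P((\beta_it^{-\gamma/q_i})_i)$ raises the valuation of $x$. Repeat this transfinitely, summing the corrections as Hahn series at limit stages. We obtain
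$$x=P(b)+x',\qquad \operatorname{supp}b<0,\qquad|x'|\le1.\tag{2}$$

In (II) we must keep the coefficients in a finite-dimensional subspace of $\Lambda$. We use the contraction argument of Anderson [And]. Dropping small terms, assume $x\in L\otimes\Lambda$. Since $K\Lambda^p$ is a direct summand of $\Lambda$, the $\lambda_i$ extend to additive maps $\Lambda\to\Lambda$ with $\lambda_i(g^pf)=g\lambda_i(f)$. Hence $\deg\lambda_i(f)\le\deg f/p+O(1)$. The induction in Lemma 5.2 then gives $q_i\deg\beta_i\le\deg f+O(1)$. The new terms in a correction thus have degree at most $\deg f/p+O(1)$. So the degrees stay bounded throughout.

By Hensel's lemma we may replace $x'$ by its constant term, which lies in $\Lambda$. So the torsor comes from $\Lambda$.

In (I), the fibre at $z=0$ has an $L$-point, hence a $K$-point by Lemma 5.4. This lifts to $K[[z]]$. ∎

It remains to produce levers. Studying a torsor on the first disc where it becomes nontrivial is an idea from the ramification theory of Abbes and Saito [AS].

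**Proposition 6.4.** *Let $T$ be an unobstructed torsor which has an $L$-point at $\delta=0$ and is not trivial along the curve. Then there are $\delta_1,\eta\in t^{\mathbb R}$ of norm less than $1$ such that $T$ comes from a lever on the disc $\delta=\delta_1+\eta z$, $|z|\le1$.*

*Proof.* **Step 1.** The supremum of the radii on which $T$ is trivial lies strictly between $0$ and $1$. Rescale $\delta$ so that it is $1$. By Proposition 6.3(II), on the closed unit disc $T$ comes from a torsor $S$ over $K[\delta]$, and $S$ has a $K$-point above $0$. Approximate the isomorphism by a polynomial. Lemma 5.4 then shows that $T\cong S$ on a disc of some radius $e^\varepsilon>1$. In particular $S$ is nontrivial. Put $\delta_1=t^{-\varepsilon}$.

**Step 2: $S$ has an $L$-point above $\delta_1$.** As $T$ is unobstructed, $S$ is bounded over a good algebra over the completion of $K(\delta^{1/p^\infty})$ with $|\delta|=e^\varepsilon$. Embed this field in $L$ by $\delta\mapsto\delta_1$ and use Lemma 5.1(a). It follows that $S_{\delta_1}$ is bounded over a good $L$-algebra.

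This torsor is defined over the ring $\mathcal P\subset L$ of series with support at most $0$. Taking the constant term is a homomorphism $\mathcal P\to K$, under which the torsor becomes $S_0$. We lift the given $K$-point of $S_0$ to $\mathcal P$.

By induction it lifts modulo $C$, which leaves an equation $P(z)=x$ with $x\in\mathcal P$. By Lemma 6.1, the derivation of (2) applies with $A=0$. Here $x'\in\mathcal P$ has norm at most $1$, so it is the constant term of $x$. The given $K$-point solves $P(z_0)=x'$, and $b+z_0$ is the required lift.

**Step 3: $S$ is not trivial along the curve $\delta=\delta_1(1+z)$.** Suppose it is. We show by induction on the central series that $S$ is then trivial over $K[\delta]$. Choose a section of $S/C$ through the image of the given $K$-point. Then $S$ is induced from an equation $P(z')=x(\delta)$ with $x(0)\in P(K^m)$. Choose $x$ of least degree $\mu$ modulo $P(K[\delta]^m)$. If $\mu>0$, Lemmas 6.1 and 6.2 show that its leading term can be removed. So $x$ is constant and $S$ is trivial, contrary to Step 1.

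Now apply Step 1 to this new curve, and write $S=T_w$. We obtain $\eta\in t^{\mathbb R}$ with $|\eta|<|\delta_1|$, a nontrivial torsor $T_{w_1}$ over $K[z]$ with a $K$-point above $0$, and $b\in U_D(L)$ with
$$\big|b(z)^{-1}w(\delta_1+\eta z)-w_1(z)\big|<1.\tag{3}$$

**Step 4: $T_{w_1}$ is a lever.** For large $n$, let $E^{(n)}$ be the completion of $L(v^{1/p^\infty})$ for the Gauss norm with $|v|=e^{1/n}$. Choose a $\mathbb Q$-linear map $\ell:\mathbb R\to\mathbb Q$ with $\ell(-\varepsilon)=1$. The rule
$$t^\gamma\longmapsto t^\gamma(1+\eta v/\delta_1)^{\ell(\gamma)}$$
embeds the closure of $K(t^{\mathbb R})$ isometrically in $E^{(n)}$. By Lemma 5.1(a) it extends to an isometric $K$-embedding $\sigma$ of $L$ in a good $E^{(n)}$-algebra $R_n$. We have $\sigma\delta_1=\delta_1+\eta v$. For $\theta=\sigma\eta/\eta$, the norm $|\theta-1|$ is less than $1$ uniformly in $n$.

Compare the image of (3) under $\sigma$ with the result of substituting $v+\theta z$ for $z$ in (3). The element
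$$h(z)=b(v+\theta z)^{-1}(\sigma b)(z)\in U_D(R_n)$$
carries a point within $e^{-\kappa}$ of $w_1(z)$ to a point within $e^{-\kappa}$ of $w_1(v+z)$, where $\kappa>0$ is independent of $n$. Lemma 5.4 gives $|h|\le e^{O(1/n)}$. Hence, for large $n$,
$$|h(z)w_1(z)-w_1(v+z)|\le e^{-\kappa/2}.$$

Consider the sequences $(x_n)\in\prod R_n$ with $|x_n|^n$ bounded, with the seminorm $\|x\|=\lim|x_n|^n$ along a nonprincipal ultrafilter. Dividing by the null sequences gives a good normed $K$-algebra $R_\infty$, which is geometrically reduced. In $R_\infty$ the error above vanishes. So $(v,h)$ is a point of $\mathcal U=\mathcal U(w_1)$ with $\|v\|=e$.

If $\mathcal U_s\to\mathbb G_a$ were zero, $v$ would be the value of a regular function on the wound group $\mathcal U/\mathcal U_s$. Lemma 5.4 would then give $\|v\|\le1$. So $\mathcal U_s\to\mathbb G_a$ is surjective. Undoing the rescaling of Step 1 completes the proof. ∎
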